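\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{applemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Complete Birkhoff normal form by one Lie transformation]
{Complete Birkhoff Normal Form on the Torus by One Lie Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the complete Birkhoff normal form theorem of Liu and Xiang for
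Hamiltonian partial differential equations on the torus. The transformation is the time-one
flow of a single polynomial. This polynomial is found from a triangular fixed point equation,
in a norm whose regularity index grows with the order of the monomials. In this norm the
Poisson bracket absorbs the loss caused by the small divisors, so the proof needs no iterative
lemma, no shrinking radii and no Cauchy estimates. All bounds of the theorem are recovered,
and the factor $r^{-4}$ in the admissible radius is improved to $r^{-2}$, where $r+2$ is the
order of the normal form.
\end{abstract}

\maketitle
\tableofcontents

%=====================================================================
\section{Introduction}

This paper concerns normal forms of Hamiltonian partial differential equations on
$\mb{T}^d$, $d\geq1$, near the zero solution. A typical case is the nonlinear
Schr\"odinger equation
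\begin{equation}
\ii\pa_tu=-\Delta u+V*u+\pa_{\bar u}G(x,u,\bar u),\qquad x\in\mb{T}^d,
\end{equation}
where $G$ is real, smooth in $x$, analytic in $(u,\bar u)$ and vanishes to third order at
$u=0$. The Fourier coefficients $\xi_a$ of $u$ solve
$\dot\xi_a=-\ii\,\pa H/\pa\bar\xi_a$, with
\begin{equation}
H=H_0+P=\sum_{a\in\mb{Z}^d}\omega_a\xi_a\bar\xi_a+P(\xi,\bar\xi).
\end{equation}
Given $r\geq1$, one looks for a canonical transformation $\phi$ close to the identity with
\begin{equation}
\label{intro-nf}
H\circ\phi=H_0+\ms{Z}+\ms{R},
\end{equation}
where $\ms{Z}$ is a resonant polynomial of order at most $r+2$ and $\ms{R}$ starts at order
$r+3$.

The obstacle in infinite dimensions is that the divisors
$\pm\omega_{a_1}\pm\cdots\pm\omega_{a_l}$ may accumulate at zero already for a fixed $l$.
Bambusi and Gr\'ebert \cite{BG06} deal with it by a truncation in Fourier space: monomials
with three or more high modes are kept, and a tame estimate shows that they are harmless.
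For versions in which the dependence on $r$ is made explicit, see
\cite{FG13,BMP20,YL26} for example.

Liu and Xiang \cite[Theorem 2.1]{LX24} obtained \eqref{intro-nf} with no truncation, in
Sobolev spaces whose index is of size $r\tau$, where $\tau$ is the exponent in the small
divisor bound. They weight each coefficient by the ratio of the largest mode to the product
of the other modes, a quantity used earlier in \cite{L20}. Their proof composes $r$ Lie
transformations. It rests on Cauchy estimates for Lie series and on an iterative lemma, which
carries three estimates along two decreasing sequences of radii and splits the remainder into
four parts at each step.

Here we prove that theorem, with somewhat better constants, by one transformation; see
Theorem \ref{main} and Remark \ref{compare}. The argument has three ingredients.

First, suppose that $F$ is a candidate for the new perturbation. Let $\Pi F$ be its
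non-resonant part up to order $r+2$, and let $\chi$ solve $\{H_0,\chi\}=-\Pi F$. The
time-one flow of $\chi$ takes $H$ to $H_0-\Pi F+\mc{T}F$, where $\mc{T}$ is given by an
explicit Lie series. Hence \eqref{intro-nf} follows from $F=\mc{T}F$. This equation is
triangular with respect to the order, so only a bound for its solution is at issue.

Second, we measure the terms of order $k+2$ with the regularity index
\begin{equation}
\label{intro-index}
s_0+\min\{k-1,r\}\tau .
\end{equation}
Passing from $F$ to $\chi$ costs $\tau$ in the index. But $\chi$ enters $\mc{T}F$ only
inside Poisson brackets, and a bracket moves it to a higher order, where
\eqref{intro-index} allows for that cost. Thus $\mc{T}$ loses nothing.

Third, since $\chi$ is a polynomial, its iterated brackets can be bounded at one fixed radius
by counting orders. It follows that $\mc{T}$ maps a ball around $P$ into itself, and all the
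estimates of the theorem are read off from this fact.

Normalizing by a single generating Hamiltonian is a classical idea, due to Hori \cite{H66};
see also Deprit \cite{D69}. The closest earlier use of it for our problem is by Faou and
Gr\'ebert \cite{FG13}, for the Schr\"odinger equation with a Fourier cutoff $\mathrm{N}$.
They determine the generator order by order from a recursion involving Bernoulli numbers, and
bound its part of order $l$ by $(Cl\mathrm{N}^{\nu})^{l^2}$, which is not enough for the
estimates needed here. In finite dimensions, Treschev \cite{T23} avoids the iteration in
another way, by continuous averaging. The coefficient norm, the notion of normal form and the
bracket inequality of Lemma \ref{bracket} are those of \cite{LX24}, and Lemma \ref{field} is
a sharper form of the vector field estimate there. We prove both lemmas in full. The
contribution of this paper is the graded norm built on \eqref{intro-index} and the invariant
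ball argument that replaces the iteration. The stability corollaries and the applications in
\cite{LX24} are not revisited.

The paper is arranged as follows.

Section \ref{sec2} fixes the notation, states Theorem \ref{main} and compares it with
\cite[Theorem 2.1]{LX24}.

Section \ref{sec3} contains the proof. Lemmas \ref{field} and \ref{bracket} estimate the
vector field and the Poisson bracket. Lemma \ref{lie} treats the homological equation and the
Lie series together, and Lemma \ref{fixed} gives the fixed point.

The Appendix contains a bound for a lattice sum, and a lemma that is needed only when the
frequencies grow so fast that $H_0$ is not defined on the whole phase space.

%=====================================================================
\section{Statement of the abstract result}
\label{sec2}

We follow the notation of \cite{LX24}. Let $\mb{U}_2=\{\pm1\}$. For
$j=(\delta,a)\in\mb{U}_2\times\mb{Z}^d$, put $\bar j=(-\delta,a)$ and
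$\la j\ra=\la a\ra=1+|a|$. Write $z_{(1,a)}=\xi_a$ and $z_{(-1,a)}=\bar\xi_a$, and regard
these as independent complex variables. The phase space $\ms{P}_s$ consists of the sequences
$z=(z_j)$ with
\[
\|z\|_s^2=\sum_{j}\la j\ra^{2s}|z_j|^2<\infty,
\]
and $B_s(R)$ is its closed ball of radius $R$ about the origin. The symplectic form is
$-\ii\sum_a d\xi_a\wedge d\bar\xi_a$. With $\pa_j=\pa/\pa z_j$, the Hamiltonian vector field
and the Poisson bracket are
\begin{equation}
\label{conventions}
(X_f)_{j}=-\ii\delta\,\pa_{\bar j}f,\qquad
\{g,f\}=dg(X_f)=-\ii\sum_{j=(\delta,a)}\delta\,\pa_jg\,\pa_{\bar j}f .
\end{equation}

For $\bs{j}=(j_1,\dots,j_l)$ with $j_k=(\delta_k,a_k)$, set
$z_{\bs j}=z_{j_1}\cdots z_{j_l}$ and
\begin{equation}
\mc{M}(\bs j)=\sum_{k=1}^l\delta_ka_k,\qquad
\Omega(\bs j)=\sum_{k=1}^l\delta_k\omega_{a_k},\qquad
\mu(\bs j)=\frac{\max_k\la j_k\ra^2}{\la j_1\ra\cdots\la j_l\ra}.
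\end{equation}
So $\mu(\bs j)$ is the largest $\la j_k\ra$ divided by the product of the others. A
homogeneous polynomial of order $l$ is always written as
$f=\sum_{\bs j}f_{\bs j}z_{\bs j}$, with coefficients invariant under permutations of
$\bs j$. For $0\leq\sigma\leq N$ its norm is
\begin{equation}
\label{norm}
|f|_{\sigma,N}=\sum_{b\in\mb{Z}^d}\la b\ra^{N-\sigma}
\sup_{\mc{M}(\bs j)=b}\mu(\bs j)^{\sigma}|f_{\bs j}| .
\end{equation}
The inequality $\la a+b\ra\leq\la a\ra\la b\ra$ gives $\mu(\bs j)\leq\la\mc{M}(\bs j)\ra$.
Therefore
\begin{equation}
\label{monotone}
|f|_{\sigma',N}\leq|f|_{\sigma,N}\qquad\text{for }\sigma\leq\sigma'\leq N.
\end{equation}
By a \emph{series} we mean a formal sum $f=\sum_{k\geq1}f_k$, where $f_k$ is homogeneous of
order $k+2$. For a series we put
\begin{equation}
\la|f|\ra_{\sigma,N}^R=\sum_{k\geq1}|f_k|_{\sigma,N}R^k .
\end{equation}

Given $\gamma>0$ and $\tau\geq0$, we call $\bs j$ \emph{resonant} if
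\begin{equation}
\label{resonant}
|\Omega(\bs j)|<\gamma\Big(\frac{\mu(\bs j)}{\la\mc{M}(\bs j)\ra}\Big)^{\tau}.
\end{equation}
A polynomial is in \emph{$(\gamma,\tau)$-normal form} with respect to $\omega$ if all of its
nonzero coefficients have resonant indices.

\begin{theorem}
\label{main}
Let $r\geq1$ be an integer, let $\gamma>0$ and $s_0,\tau\geq0$, and let
\begin{equation}
s_0+r\tau+\frac{d+1}{2}\leq s\leq N.
\end{equation}
Let $H=H_0+P$, where $H_0=\sum_{a\in\mb{Z}^d}\omega_a\xi_a\bar\xi_a$ and $P$ is a series
such that, for some $R',C_N>0$,
\begin{equation}
\label{hyp}
\la|P|\ra_{s_0,N}^R\leq C_NR\qquad\text{for }0<R\leq R'.
\end{equation}
Put
\begin{equation}
\label{radius}
\rho=2^{d+4}3^d,\qquad
R_*=\min\Big\{\frac{R'}{2},\ \frac{\gamma}{24(r+2)^2C_N}\Big\}.
\end{equation}
Then for every $0<R\leq R_*$ there is an analytic canonical transformation
$\phi:B_s(\frac{R}{2\rho})\to B_s(\frac{R}{\rho})$ such that
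\begin{equation}
\label{conj}
H\circ\phi=H_0+\ms{Z}+\ms{R},
\end{equation}
with the following properties.
\begin{enumerate}[(i)]
\item Both $\phi$ and its inverse are defined on $B_s(\frac{R}{2\rho})$, and
\begin{equation}
\label{est1}
\sup_{\|z\|_s\leq R/(2\rho)}\|z-\phi^{\pm1}(z)\|_s\leq\frac{2C_N}{\rho\gamma}R^2 .
\end{equation}
\item $\ms{Z}$ is a polynomial of order at most $r+2$ in $(\gamma,\tau)$-normal form, and
\begin{equation}
\label{est2}
\la|\ms{Z}|\ra_{s_0+r\tau,N}^R\leq\min\{r,2\}\,C_NR .
\end{equation}
\item $\ms{R}$ has only terms of order at least $r+3$, and
\begin{equation}
\label{est3}
\la|\ms{R}|\ra_{s_0+r\tau,N}^R\leq\frac{C_N}{R_*^r}R^{r+1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\label{compare}
Theorem \ref{main} contains \cite[Theorem 2.1]{LX24}. That theorem requires
$N\geq s+\frac{d+1}{2}$. It has $2C_NR^2/\gamma$ in \eqref{est1} and $rC_NR$ in
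\eqref{est2}, and it uses the radius $\min\{R'/2,\ \gamma/(10\rho r^4C_N)\}$ in place of
$R_*$. This radius is at most ours, because $24(r+2)^2\leq216r^2\leq10\rho r^4$. A larger
$R_*$ both widens the range of $R$ and strengthens \eqref{est3}.
\end{remark}

\begin{remark}
\label{meaning}
If $\omega_a=O(\la a\ra^{2s})$, as for the wave and Schr\"odinger equations, then $H_0$ is
continuous on $\ms{P}_s$ and \eqref{conj} holds at every point of the ball. For arbitrary
frequencies $H_0$ need not be defined on all of $\ms{P}_s$. In that case \eqref{conj} holds
at every point of the ball that belongs to the dense subspace
\[
\ms{D}=\{z\in\ms{P}_s:\ Az\in\ms{P}_s\},\qquad
(Az)_{(\delta,a)}=-\ii\delta\omega_az_{(\delta,a)},
\]
and $\phi$ maps such points into $\ms{D}$.
\end{remark}

%=====================================================================
\section{Proof of the normal form theorem}
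\label{sec3}

We start with two properties of the norm \eqref{norm}. The first shows that a series of
finite norm is an analytic function with an analytic vector field.

\begin{lemma}
\label{field}
Let $\sigma\geq0$ and $\sigma+\frac{d+1}{2}\leq s\leq N$. If
$\la|f|\ra_{\sigma,N}^R<\infty$, then the series for $f$ and $X_f$ converge uniformly on
$B_s(R/\rho)$, and on this ball
\begin{equation}
\label{field-est}
\|X_f(z)\|_s\leq\la|f|\ra_{\sigma,N}^R\|z\|_s,\qquad
|f(z)|\leq\la|f|\ra_{\sigma,N}^R\|z\|_s^2 .
\end{equation}
The same holds when the coefficients and the $z_j$ are replaced by their absolute values.
\end{lemma}

\begin{proof}
The last assertion follows from the others, since this replacement changes no norm. It is
enough to prove that
\begin{equation}
\label{field-hom}
\|X_f(z)\|_s\leq\rho^{l-2}|f|_{\sigma,N}\|z\|_s^{l-1}
\end{equation}
for $f$ homogeneous of order $l\geq3$. Indeed, $lf=\sum_jz_j\pa_jf$ gives
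$|f(z)|\leq\|z\|_s\|X_f(z)\|_s$, and one then sums over $l$. Put $p=\frac{d+1}{2}\geq1$. By
\eqref{monotone} we may assume $\sigma=s-p$.

Let $c_b$ be the term of index $b$ in \eqref{norm}, so that $\sum_bc_b=|f|_{\sigma,N}$. Take
$\bs j'=(j_1,\dots,j_{l-1})$, $j=(\delta,a)$ and $b=\mc{M}(\bs j',j)$. Then
\[
\mu(\bs j',j)\geq\frac{\la j\ra}{\la j_1\ra\cdots\la j_{l-1}\ra},\qquad
\la j\ra\leq\la b\ra\sum_{k=1}^{l-1}\la j_k\ra .
\]
Use the first inequality for $\la j\ra^\sigma$, and the second, with convexity, for
$\la j\ra^p$. Since $\la b\ra^{s-N}\leq1$, we obtain
\begin{equation}
\label{coefficient}
\la j\ra^s|f_{\bs j',j}|\leq(l-1)^{p-1}c_b
\Big(\sum_{k=1}^{l-1}\la j_k\ra^p\Big)\prod_{k=1}^{l-1}\la j_k\ra^\sigma .
\end{equation}
For $n\in\mb{Z}^d$ let $u(n)=\la n\ra^\sigma(|z_{(1,n)}|+|z_{(-1,-n)}|)$ and
$v(n)=\la n\ra^pu(n)$. Then $\|v\|_{\ell^2}\leq\sqrt2\|z\|_s$. By the Cauchy--Schwarz
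inequality and Lemma \ref{lattice} in the Appendix, $\|u\|_{\ell^1}\leq2^d\|v\|_{\ell^2}$.
As $\pa_jf=l\sum_{\bs j'}f_{\bs j',j}z_{\bs j'}$, \eqref{coefficient} yields
\[
\la j\ra^s|\pa_jf(z)|\leq l(l-1)^p\sum_{b}c_b\,
(v*\underbrace{u*\cdots*u}_{l-2})(b-\delta a).
\]
Take the $\ell^2$ norm in $a$ for each of the two signs $\delta$. Young's inequality gives
\[
\|X_f(z)\|_s\leq2l(l-1)^p\,2^{(d+\frac12)(l-2)}|f|_{\sigma,N}\|z\|_s^{l-1}.
\]
Now \eqref{field-hom} follows from $2l\leq6^{l-2}$, $l-1\leq2^{l-2}$ and
$6\cdot2^{p+d+\frac12}=12\cdot2^{3d/2}\leq\rho$.
\end{proof}

\begin{lemma}
\label{bracket}
If $f$ and $g$ are homogeneous of orders $l,l'\geq3$ and $0\leq\sigma\leq N$, then
\begin{equation}
|\{f,g\}|_{\sigma,N}\leq2ll'\,|f|_{\sigma,N}|g|_{\sigma,N}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{conventions},
\[
\{f,g\}=\sum_{\bs j',\bs j''}h_{\bs j',\bs j''}z_{\bs j'}z_{\bs j''},\qquad
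h_{\bs j',\bs j''}=-\ii\,ll'\sum_{j=(\delta,a)}\delta\,f_{\bs j',j}\,g_{\bs j'',\bar j}.
\]
The largest weights $\la\,\cdot\,\ra$ in $(\bs j',j)$ and in $(\bs j'',\bar j)$ are both at
least $\la j\ra$, and one of them is at least the largest weight in $(\bs j',\bs j'')$. Hence
$\mu(\bs j',\bs j'')\leq\mu(\bs j',j)\mu(\bs j'',\bar j)$. Also
$\mc{M}(\bs j',\bs j'')=\mc{M}(\bs j',j)+\mc{M}(\bs j'',\bar j)$. So the function
$w=\la\mc{M}\ra^{N-\sigma}\mu^\sigma$ satisfies
\[
w(\bs j',\bs j'')\leq w(\bs j',j)\,w(\bs j'',\bar j).
\]
Let $\alpha_b$ and $\beta_b$ be the terms of index $b$ in \eqref{norm} for $f$ and $g$. For
fixed $\bs j'$, each value $b'$ of $\mc{M}(\bs j',j)$ is taken by exactly two indices $j$.
Therefore, when $\mc{M}(\bs j',\bs j'')=b$,
\[
w(\bs j',\bs j'')|h_{\bs j',\bs j''}|\leq2ll'\sum_{b'}\alpha_{b'}\beta_{b-b'} .
\]
The symmetrized coefficients obey the same bound, because $w$ and $\mc{M}$ are invariant
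under permutations. Summing over $b$ finishes the proof.
\end{proof}

From now on the data of Theorem \ref{main} are fixed. We introduce the graded norm
\begin{equation}
\label{graded}
\|f\|_*=\sum_{k\geq1}|f_k|_{\sigma_k,N}R_*^k,\qquad \sigma_k=s_0+\min\{k-1,r\}\tau .
\end{equation}
By \eqref{monotone}, for $0<R\leq R_*$,
\begin{equation}
\label{sandwich}
\la|f|\ra_{s_0+r\tau,N}^{R}\leq\frac{R}{R_*}\|f\|_*,\qquad
\|f\|_*\leq\la|f|\ra_{s_0,N}^{R_*}.
\end{equation}
For a series $f$, let $\Pi f$ be the sum of its non-resonant monomials of order at most
$r+2$. Clearly $\|\Pi f\|_*\leq\|f\|_*$. Define the polynomial $\chi_f$ and the operator
$D_f$ by
\begin{equation}
\chi_f=\sum_{\substack{\bs j\text{ non-resonant}\\ \text{of length}\leq r+2}}
\frac{\ii f_{\bs j}}{\Omega(\bs j)}z_{\bs j},\qquad D_fg=\{g,\chi_f\}.
\end{equation}
Since $\{H_0,z_{\bs j}\}=\ii\Omega(\bs j)z_{\bs j}$, this $\chi_f$ solves the homological
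equation
\begin{equation}
\label{homological}
\{H_0,\chi_f\}=-\Pi f .
\end{equation}
The next lemma shows that $D_f$ loses no regularity in the norm \eqref{graded}.

\begin{lemma}
\label{lie}
Let $\|f\|_*<\infty$ and $\theta=2(r+2)^2\|f\|_*/\gamma$. Then
\begin{equation}
\label{chi-est}
\la|\chi_f|\ra_{s_0+r\tau,N}^R\leq\frac{R}{\gamma R_*}\|f\|_*\qquad\text{for }0<R\leq R_*.
\end{equation}
If $q\geq1$ is an integer and $g$ is a series with no terms of order greater than $qr+2$,
then
\begin{equation}
\label{lie-est}
\frac{1}{n!}\|D_f^ng\|_*\leq\binom{q+n-1}{n}\theta^n\|g\|_*\qquad\text{for }n\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi_f=\sum_{m=1}^r\chi_m$ with $\chi_m$ of order $m+2$. For $m\leq r$ we have
$\sigma_{m+1}=\sigma_m+\tau$. Since \eqref{resonant} fails for every index occurring in
$\chi_m$,
\[
|\chi_m|_{\sigma_{m+1},N}\leq\gamma^{-1}|f_m|_{\sigma_m,N}.
\]
This gives \eqref{chi-est}, by \eqref{monotone}. For $k\geq1$, the bracket $\{g_k,\chi_m\}$
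has order $k+m+2$, so \eqref{graded} measures it with the index
\[
\sigma_{k+m}\geq\max\{\sigma_k,\sigma_{m+1}\}.
\]
By Lemma \ref{bracket} and \eqref{monotone},
\[
|\{g_k,\chi_m\}|_{\sigma_{k+m},N}\leq\frac{2(k+2)(m+2)}{\gamma}
|g_k|_{\sigma_k,N}|f_m|_{\sigma_m,N}.
\]
Here $(k+2)(m+2)\leq q(r+2)^2$. Multiplying by $R_*^{k+m}$ and summing, we get
$\|D_fg\|_*\leq q\theta\|g\|_*$. As $D_fg$ has order at most $(q+1)r+2$, repetition gives
$\|D_f^ng\|_*\leq q(q+1)\cdots(q+n-1)\theta^n\|g\|_*$, which is \eqref{lie-est}.
\end{proof}

Put $\eta=C_NR_*$, and define
\begin{equation}
\label{T}
\mc{T}f=P+\sum_{n\geq1}\Big(\frac{D_f^nP}{n!}-\frac{D_f^n\Pi f}{(n+1)!}\Big).
\end{equation}

\begin{lemma}[Fixed Point Lemma]
\label{fixed}
If $\|f-P\|_*\leq\eta/2$, then $\|f\|_*\leq3\eta/2$ and
\begin{equation}
\label{terms}
\frac{\|D_f^nP\|_*}{n!}\leq4^{-n}\eta,\qquad
\frac{\|D_f^n\Pi f\|_*}{n!}\leq\frac32\,8^{-n}\eta\qquad\text{for }n\geq0.
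\end{equation}
Moreover, there is a series $F$ with $\mc{T}F=F$, $F_1=P_1$ and $\|F-P\|_*\leq\eta/2$.
\end{lemma}

\begin{proof}
As $2R_*\leq R'$, \eqref{hyp} and \eqref{sandwich} give
\begin{equation}
\label{double}
\sum_{k\geq1}2^{k-1}\|P_k\|_*\leq\frac12\la|P|\ra_{s_0,N}^{2R_*}\leq\eta .
\end{equation}
Let $\|f-P\|_*\leq\eta/2$. Then $\|f\|_*\leq3\eta/2$, and so $\theta\leq1/8$ by
\eqref{radius}. Apply \eqref{lie-est} to $P_k$ with $q=k$, use
$\binom{k+n-1}{n}\leq2^{k-1}2^n$, and sum over $k$ by \eqref{double}. This is the first
inequality in \eqref{terms}. The second is \eqref{lie-est} for $\Pi f$ with $q=1$.
Consequently
\[
\|\mc{T}f-P\|_*\leq\sum_{n\geq1}\Big(4^{-n}+\frac34\,8^{-n}\Big)\eta
=\Big(\frac13+\frac{3}{28}\Big)\eta<\frac{\eta}{2}.
\]
So all the iterates $\mc{T}^mP$ lie in the ball $\|f-P\|_*\leq\eta/2$.

A bracket of two homogeneous polynomials of order at least three has higher order than either
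of them. Thus $(\mc{T}f)_1=P_1$, and $(\mc{T}f)_k$ depends on $f$ only through
$f_1,\dots,f_{k-1}$. By induction on $m\geq1$, we have
$(\mc{T}^mP)_k=(\mc{T}^{m-1}P)_k$ for $k\leq m$. In particular
$\Pi\mc{T}^rP=\Pi\mc{T}^{r-1}P$. Since $\mc{T}f$ depends only on $\Pi f$, it follows that
$\mc{T}^{r+1}P=\mc{T}^rP$. Take $F=\mc{T}^rP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be given by Lemma \ref{fixed}. Put $\chi=\chi_F$, $D=D_F$ and
\[
\ms{Z}=\sum_{k\leq r}F_k-\Pi F,\qquad \ms{R}=\sum_{k>r}F_k .
\]
Below, Lemma \ref{field} is always used with $\sigma=s_0+r\tau$.

\smallskip
(i) By Lemma \ref{field}, \eqref{chi-est} and \eqref{radius}, on $B_s(R/\rho)$ we have
\[
\|X_\chi(z)\|_s\leq\frac{3C_NR}{2\gamma}\cdot\frac{R}{\rho}<\frac{R}{2\rho}.
\]
The field $X_\chi$ is a continuous polynomial map of $\ms{P}_s$. So its flow $\Phi^t$ is
defined on $B_s(\frac{R}{2\rho})$ for $|t|\leq1$, is analytic and canonical, and takes values
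in the interior of $B_s(R/\rho)$. Put $\phi=\Phi^1$. Its inverse is the flow at time $-1$,
and the last display gives \eqref{est1}.

\smallskip
(ii) By construction $\ms{Z}$ is in $(\gamma,\tau)$-normal form, and
$\|\ms{Z}\|_*\leq\|F\|_*\leq3\eta/2$. If $r=1$, then $\ms{Z}$ is the resonant part of
$F_1=P_1$, so $\|\ms{Z}\|_*\leq\eta$. Now \eqref{est2} follows from \eqref{sandwich}.

\smallskip
(iii) As $r\geq1$, \eqref{double} gives $\sum_{k>r}\|P_k\|_*\leq\eta/2$. Together with
$\|F-P\|_*\leq\eta/2$, this yields $\|\ms{R}\|_*\leq\eta$. Only $k\geq r+1$ occurs in
$\ms{R}$, so
\[
\la|\ms{R}|\ra_{s_0+r\tau,N}^R\leq\Big(\frac{R}{R_*}\Big)^{r+1}\|\ms{R}\|_*
\leq\frac{C_N}{R_*^r}R^{r+1}.
\]

\smallskip
It remains to prove \eqref{conj}. Fix $z\in B_s(\frac{R}{2\rho})$ as in Remark
\ref{meaning}, and let $h(t)=H(\Phi^tz)$. The chain rule applies to $H_0(\Phi^tz)$: either
$H_0$ is continuous on $\ms{P}_s$, or $z\in\ms{D}$ and we use Lemma \ref{domain} in the
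Appendix. By \eqref{conventions} and \eqref{homological},
\[
h^{(n)}(t)=G_n(\Phi^tz),\qquad G_n=D^nP-D^{n-1}\Pi F\qquad\text{for }n\geq1.
\]
Here all the sums converge absolutely, by \eqref{terms} and Lemma \ref{field}, so the formal
brackets agree with the brackets of functions. The same estimates show that
$\sup_{|t|\leq1}|h^{(n)}(t)|/n!\to0$ as $n\to\infty$. Hence $h(1)$ is the sum of the Taylor
series of $h$ at $0$, that is,
\[
H\circ\phi=H_0+P+\sum_{n\geq1}\frac{G_n}{n!}=H_0-\Pi F+\mc{T}F
=H_0-\Pi F+F=H_0+\ms{Z}+\ms{R}.\qedhere
\]
\end{proof}

\begin{remark}
The series $F=\mc{T}^rP$ is defined without reference to $s$, $N$ or $R$. So the same
$\chi$, $\ms{Z}$ and $\ms{R}$ serve for all admissible values of these parameters. Suppose
also that the $\omega_a$ are real and that $P$ is real, meaning that
$P_{\bar j_1,\dots,\bar j_l}=\overline{P_{j_1,\dots,j_l}}$. The operations $f\mapsto\Pi f$,
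$f\mapsto\chi_f$ and the Poisson bracket preserve this property. Then $\chi$, $\ms{Z}$ and
$\ms{R}$ are real, and $\phi$ preserves the real subspace
$\{z_{\bar j}=\overline{z_j}\}$.
\end{remark}

%=====================================================================
\appendix
\section*{Appendix}

\begin{applemma}
\label{lattice}
For every $d\geq1$, $\sum_{a\in\mb{Z}^d}\la a\ra^{-d-1}\leq4^d$.
\end{applemma}

\begin{proof}
We count by shells, as in \cite{LX24}. For $n\geq1$, the number of $a$ whose largest
coordinate has modulus $n$ is $(2n+1)^d-(2n-1)^d\leq d2^d(n+1)^{d-1}$. So the sum is at most
$1+d2^d\sum_{n\geq1}(n+1)^{-2}\leq1+d2^d\leq4^d$.
\end{proof}

The last lemma is a standard argument on the domain of the linear part; conjugacy on this
domain is also treated in \cite{YL26}, for instance. We give $\ms{D}$ the complete norm
$\|z\|_s+\|Az\|_s$, for which $H_0$ is a continuous quadratic form.

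\begin{applemma}
\label{domain}
Let $\|f\|_*<\infty$, and let $z(t)$, $|t|\leq1$, solve $\dot z=X_{\chi_f}(z)$ in
$\ms{P}_s$. If $z(0)\in\ms{D}$, then $z(t)$ is a $C^1$ curve in $\ms{D}$.
\end{applemma}

\begin{proof}
Write $X=X_{\chi_f}$. For $j=(\delta,a)$ we have
$\delta\omega_a=\Omega(\bs j')-\Omega(\bs j',\bar j)$. Comparing the coefficients of
$z_{\bs j'}$ in the $j$-th components, we find
\[
AX(z)=dX(z)Az-X_{\Pi f}(z)\qquad\text{for }z\in\ms{D},
\]
where the sums converge absolutely by Lemma \ref{field}. Hence $X$ is a continuous polynomial
map of $\ms{D}$, and $\|AX(z)\|_s\leq C(1+\|Az\|_s)$ as long as $\|z\|_s$ stays bounded. So
the equation has a local solution in $\ms{D}$, which coincides with $z(t)$ by uniqueness in
$\ms{P}_s$. By Gronwall's inequality $\|Az(t)\|_s$ remains bounded, and this solution extends
to $|t|\leq1$.
\end{proof}

\end{document}
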